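# The strong converse for discrete memoryless networks: a counterexample and an extension beyond the cut-set bound

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fong and Tan proved the strong converse for discrete memoryless networks whose cut-set bound is tight. We show that the strong converse is false for general networks, already with one source, three relays and one destination. Moreover, the bound $C_\varepsilon\le\min\{B,\,C_0/(1-\varepsilon)\}$, where $B$ is the cut-set bound, is best possible, simultaneously for all $\varepsilon$ and for every ratio $C_0/B$. The construction also shows that one bit of cooperation can increase average-error capacity, and that capacity is discontinuous in the channel law. On the positive side, we strengthen the Fong–Tan theorem for all networks: we replace the cut-set region by a smaller dependence-balance region, and we give a finite-blocklength bound of optimal order.

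## 1. Introduction

### Model

We use the model of [1]. Logarithms are natural unless we say "bits".

A discrete memoryless network (DMN) has nodes $1,\dots,N$, finite alphabets $\mathcal X=\prod\mathcal X_i$ and $\mathcal Y=\prod\mathcal Y_i$, and a channel $q(y|x)$. Node $i$ has a message $W_{ij}$ for node $j$. The messages are independent, and $W_{ij}$ is uniform on $\lceil e^{nR_{ij}}\rceil$ values. In each of $n$ slots, every node transmits a function of its own messages and past outputs.

Let $P_c$ be the probability that all messages are decoded correctly. The region $\mathcal C_\varepsilon$ is the closure of the set of rate vectors achievable with $\liminf P_c\ge1-\varepsilon$. The *strong converse* says that $\mathcal C_\varepsilon=\mathcal C_0$ for all $\varepsilon<1$.

For a set $T$ of nodes, put $R(T)=\sum_{i\in T,\,j\notin T}R_{ij}$. The cut-set region $\mathcal R_{\rm cut}$ consists of the rate vectors for which some $p_X$ satisfies
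$$R(T)\le I(X_T;Y_{T^c}\mid X_{T^c})\qquad\text{for all }T.\tag{1}$$

A *unicast* DMN has a single message. We then write $C_\varepsilon$ for the $\varepsilon$-capacity and $B$ for the cut-set bound. If $C_\varepsilon>C_0$, the strong converse also fails for the full region, since any other messages can be fixed at their best values.

### Previous results

- Fong and Tan [1] proved $\mathcal C_\varepsilon\subseteq\mathcal R_{\rm cut}$ for all $\varepsilon<1$. Outside $\mathcal R_{\rm cut}$ they obtain $P_c\le(n+1)^{|\mathcal X||\mathcal Y|}e^{-cn}$, with $c>0$ defined through a modulus of continuity.
- Kosut and Kliewer [2] showed that the exponential strong converse is equivalent to *weak edge removal*: an all-seeing helper that broadcasts $o(n)$ bits does not change the capacity region. They reproved the theorem of [1], and treated broadcast channels and strong interference channels. Whether these properties hold for all DMNs remained open, even for a bounded number of helper bits (*extremely weak edge removal*).
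- Noorzad, Langberg and Effros [3] showed that boundedly many bits can increase the *maximal*-error sum-capacity of a multiple-access channel, but not its average-error sum-capacity.

Tyagi and Watanabe [4] record as folklore that the "strong converse holds for any stationary memoryless system". It was recently proved for all finite-dimensional memoryless quantum channels [5].

For unicast DMNs, the known general bound is
$$C_\varepsilon\le\min\Big\{B,\ \frac{C_0}{1-\varepsilon}\Big\}.\tag{2}$$
The first term is from [1]. For the second, repeated use of a length-$n$ code gives a memoryless channel from message to estimate. By Fano's inequality its capacity is at least $P_c\,nR-\ln2$, so $C_0\ge P_cR-(\ln2)/n$.

### New results

**Theorem 1 (the strong converse fails, and (2) is optimal).** For all $\rho,\eta\in(0,1)$ there is a unicast DMN with $B>0$ and $|C_0/B-\rho|\le\eta$ such that
$$C_\varepsilon\ge(1-\eta)\min\Big\{B,\ \frac{C_0}{1-\varepsilon}\Big\}\qquad\text{for every }\varepsilon\in[0,1).$$
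Moreover, $C_\varepsilon=B$ whenever $1-\rho+\eta\le\varepsilon<1$.

Thus the tightness hypothesis in [1] cannot be dropped, and $C_\varepsilon/C_0$ can be arbitrarily large. To my knowledge, no DMN violating the strong converse was known before.

**Theorem 2 (five nodes suffice).** There is a five-node unicast DMN with $C_0\le65$ bits and $C_{1/3}=B=81$ bits. It has two further properties.

1. If an all-seeing helper broadcasts one bit per block, every rate below 81 bits is achievable with zero error. Extremely weak edge removal also fails for this network.
2. There are channels $q_\theta\to q_0$ on fixed finite alphabets such that $q_0$ is equivalent to this network, while each $q_\theta$ with $\theta>0$ has capacity at least 81 bits.

The positive result needs two definitions. An *auxiliary receiver* is a finite-alphabet channel $\tilde q(y,z|x)$ with $y$-marginal $q$. A *fractional partition* of a nonempty set $S$ of nodes assigns weights $\alpha_A\ge0$ to the nonempty sets $A\subseteq S$, with $\sum_{A\ni i}\alpha_A=1$ for each $i\in S$. Put $|\alpha|=\sum_A\alpha_A\in[1,N]$.

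Let $\mathcal R_{\rm db}$ be the set of rate vectors for which some $p_X$ satisfies (1) and the following condition. For every auxiliary receiver there is a finite random variable $U$, with joint law $p_Xp_{U|X}\tilde q$, such that for all $T$, $S$ and $\alpha$,
$$R(T)\le I(X_T;Y_{T^c},Z\mid X_{T^c},U),\tag{3}$$
$$H(Y_S,Z|X)+(|\alpha|-1)H(Z|U)\le\sum_A\alpha_AH(Y_A,Z|X_A,U).\tag{4}$$
Constraints of this kind are known as weak converses. They are due to Hekstra and Willems [6] and, for many terminals, to Gohari and Kramer [7].

**Theorem 3 (strengthening of [1]).** For every DMN the following hold.

1. If $R\notin\mathcal R_{\rm db}$, there is $c>0$ such that every code of rate $R$ and any length $n$ has $P_c\le e^{-cn}$. For all $\varepsilon<1$,
$$\mathcal C_\varepsilon\subseteq\mathcal R_{\rm db}\subseteq\mathcal R_{\rm cut},$$
and the second inclusion can be strict.
2. Let $\Lambda=\ln(|\mathcal Y|+e)$ and $\Delta=\min_{p_X}\max_T\,[R(T)-I(X_T;Y_{T^c}|X_{T^c})]$. If $\Delta>0$, then for every $n$,
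$$P_c\le\exp\Big(-\frac{n\Delta^2}{16\Lambda^2+4\Delta}\Big).$$

### Idea and credits

In the counterexample, the source's signal reaches the destination under a one-time pad. The keys are shared among relays that cannot signal to one another. The relays can forward a key only with a certificate that its shares sum to zero. The channel issues a valid certificate with only constant probability. However, one valid certificate can be converted into certificates for all the keys, so a single random draw decides the whole block.

The inspiration is Holmgren and Yang's counterexample to non-signalling parallel repetition [8]. Their strategy is one correlation acting on all repetitions, whereas we must use a fixed memoryless device. Making a channel depend on a game follows [9]. The colouring in Lemma 5 adapts an idea of Hodkinson and Otto [10]. Theorem 3 uses the change of measure of [11, 4].

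## 2. Boxes and certificates

Fix integers $2\le w<k$. There are $k$ relays, indexed by $\mathbb Z_k$. Relay $i$ holds coordinate $x_i$ of a $k$-tuple $x$, and $x_{-j}$ omits coordinate $j$. For $v\in\{0,1\}^k$, let $|v|$ be its Hamming weight.

A *box* is a finite channel $p(y|x)$ between $k$-tuples such that, for each $j$, the law of $y_{-j}$ depends only on $x_{-j}$. A product of boxes is a box.

**Lemma 4.** Suppose the relays use a box once per slot. Each input of relay $i$ is a function of its own past outputs and of fixed private data $\kappa_i$. Then the joint law of all inputs and outputs of the relays other than $j$ depends only on $\kappa_{-j}$.

*Proof.* An output sequence has probability $\prod_tp(y(t)|x(t))$. Sum over $y_j(n)$, then over $y_j(n-1)$, and so on. Each sum replaces one factor by $p(y_{-j}(t)|x_{-j}(t))$, which involves neither $\kappa_j$ nor any output of relay $j$. ∎

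Let $\mathcal R$ be a subset of a product of $k$ finite sets. For $x$ in that product and $v\in\{0,1\}^k$, call $(x,v)$ *admissible* if $x\in\mathcal R$ or $|v|\le w$.

**Lemma 5 (certificates).** There are finite sets $\mathcal A_i$, tests $\tau_j(x,a)\in\{0,1\}$ depending only on $(x_{-j},a_{-j})$, and a law $\pi(\cdot|x,v)$ on $\prod_i\mathcal A_i$ for each admissible pair, such that:

- **(a)** If $x\notin\mathcal R$, then $\sum_j\tau_j(x,a)\le w$ for every $a$.
- **(b)** Under $\pi(\cdot|x,v)$, we have $\tau_j(x,a)=v_j$ for all $j$ with probability one.
- **(c)** Under $\pi(\cdot|x,v)$, the law of $a_{-j}$ depends only on $(x_{-j},v_j)$.

*Proof.* Relay $i$ will hold bits $\sigma_i=(\sigma_{ij})_{j\ne i}$. Put $v_j(\sigma)=\bigoplus_{i\ne j}\sigma_{ij}$ and $y_i=(x_i,\sigma_i)$. Call $y$ *bad* if $(x,v(\sigma))$ is not admissible, and let $\mathcal B$ be the finite set of bad tuples.

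An element of $\mathcal A_i$ is a pair $a_i=(\sigma_i,\chi_i)$, where $\chi_i:\mathcal B\to\{1,\dots,k-1\}$ is a colouring. For $\beta\in\mathcal B$, put $I_\beta=\{i:y_i=\beta_i\}$. Test $j$ passes if both of the following hold:

- $v_j(\sigma)=1$;
- for every $\beta\in\mathcal B$, the colours $\chi_i(\beta)$ with $i\in I_\beta\setminus\{j\}$ are distinct.

This test uses no data of relay $j$.

For (a), let $x\notin\mathcal R$. If $y$ is not bad, then $|v(\sigma)|\le w$, so at most $w$ tests pass. If $y$ is bad, take $\beta=y$. Then $I_\beta$ contains all $k$ relays, so two of them, $i$ and $i'$, have the same colour. Every test $j\notin\{i,i'\}$ fails, so at most $2\le w$ tests pass.

To define $\pi(\cdot|x,v)$, draw $\sigma$ uniformly subject to $v(\sigma)=v$. Then $y$ is not bad, so $|I_\beta|\le k-1$ for every $\beta\in\mathcal B$. Independently for each $\beta$, colour $I_\beta$ by a uniformly random injection into $\{1,\dots,k-1\}$, and give the other relays colour 1. Property (b) follows.

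For (c), remove relay $j$. The column $(\sigma_{ij})_{i\ne j}$ is uniform with parity $v_j$. Every other column loses one bit, so its remaining bits are uniform. The columns are independent, so the law of $\sigma_{-j}$ depends only on $v_j$. Given $\sigma$, the colours on the sets $I_\beta\setminus\{j\}$ are independent uniform injections, and these sets are determined by $y_{-j}$. ∎

We call $a$ a *certificate* for $x$, and call it *valid* if all $k$ tests pass.

## 3. The network

Fix an integer $m\ge1$ and a finite field $\mathbb F$ with $|\mathbb F|\ge k$. Put
$$\mathcal K=\Big\{z\in\mathbb F^k:\sum_iz_i=0\Big\},\qquad L=\ln|\mathcal K|=(k-1)\ln|\mathbb F|.$$

Apply Lemma 5 to two relations.

- The relation $\mathcal K\subset\mathbb F^k$ gives tests $\tau_j$ and laws $\pi$.
- The relation $\mathcal M$ gives tests $\tau_j'$ and laws $\pi'$. It consists of the triples $(u,z,u')$, with $u,u'\in\mathbb F^k$ and $z=(z^1,\dots,z^m)\in(\mathbb F^k)^m$, that satisfy
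$$u'\in\mathcal K\ \Longrightarrow\ u,z^1,\dots,z^m\in\mathcal K.$$

Relay $i$ holds the $i$th coordinate of every vector and certificate. We define three boxes, each on all possible inputs.

**Merge.** The input is $(u,z)$. Let $g=0$ if $u,z^1,\dots,z^m$ all lie in $\mathcal K$, and $g=1$ otherwise. Draw $u'$ uniformly subject to $\sum_iu_i'=g$, so that $(u,z,u')\in\mathcal M$. Output $u'$ and $b\sim\pi'(\cdot|(u,z,u'),\mathbf1)$.

This is a box. The tuple $u'_{-j}$ is uniform on $\mathbb F^{k-1}$ for either value of $g$, and (c) applies to $b_{-j}$.

**Seed.** The input is $u\in\mathbb F^k$. Draw $\omega$ uniformly from $\mathbb Z_k$. Put $\omega_j=\omega$ if $u\in\mathcal K$, and $\omega_j=\omega+j$ otherwise. For each $w$-element set $J\subset\mathbb Z_k$, put $v^J_j=\mathbf1\{\omega_j\in J\}$ and output $a^J\sim\pi(\cdot|u,v^J)$. These outputs are independent given $\omega$.

If $u\notin\mathcal K$, then $|v^J|=w$, so the pairs $(u,v^J)$ are always admissible. Given $\omega$, the law of $(a^J_{-j})_J$ depends only on $(u_{-j},\omega_j)$, by (c). Since $\omega_j$ is uniform in both cases, this is a box.

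**Split.** The input is $(u,z,u')$, a certificate $b$ for this triple, and a certificate $a'$ for $u'$. Put
$$v_j=\tau_j'((u,z,u'),b)\,\tau_j(u',a').$$
Output independent certificates drawn from $\pi(\cdot|u,v),\ \pi(\cdot|z^1,v),\dots,\pi(\cdot|z^m,v)$.

If $|v|>w$, then (a) gives both $(u,z,u')\in\mathcal M$ and $u'\in\mathcal K$. Hence $u,z^1,\dots,z^m\in\mathcal K$, and all the pairs used are admissible. The bit $v_j$ does not depend on the input of relay $j$, so (c) shows that this is a box.

**The DMN.** The nodes are a source, the $k$ relays and a destination. One channel use consists of the following, with independent randomness in each component.

1. The source inputs $x\in\mathcal K^m$ and receives nothing.
2. The channel draws $m$ keys $K\in\mathcal K^m$ uniformly. Relay $i$ receives the $i$th coordinate of each key.
3. The relays use one merge box, one seed box, and one split box for each $w$-element set $J$.
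4. The relays input a vector $\xi\in\mathbb F^k$ and a certificate for it to a *delivery port*, which returns nothing to them. Put $D=\xi$ if the certificate is valid, and $D=0$ otherwise. By (a), $D\in\mathcal K$ always.
5. The destination inputs one bit, which selects whether it receives $x+K$ or $D$.

This is a fixed memoryless channel with finite alphabets.

**Proposition 6.** This network satisfies
$$C_{1-s/k}\ge\frac ws\cdot\frac{mL}{m+1}\qquad(s=w,\dots,k),\tag{5}$$
$$B=\frac{mL}{m+1},\tag{6}$$
$$C_0\le\frac wkL+(k+2)\ln2.\tag{7}$$

## 4. Proof of Proposition 6

### Achievability (5)

Let $\ell$ be the largest multiple of $s$ with $(m+1)\ell+3\le n$. Unused inputs are set to fixed values.

The source encodes its message into $m\ell/s$ codewords of an $[s,w]$ Reed–Solomon code, applied to each coordinate of $\mathcal K\cong\mathbb F^{k-1}$. Any $w$ symbols determine a codeword. The rate is $wm\ell L/(sn)$, which tends to the right side of (5).

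*Transmission.* In slots $1,\dots,\ell$, the source sends its $m\ell$ symbols, and the destination receives them with the keys added. Let $K(t)\in\mathcal K^m$ be the keys of slot $t$.

*Merging.* Put $u(0)=0$. For $t=1,\dots,\ell$, in slot $t+1$, the relays merge $(u(t-1),K(t))$ and obtain $(u(t),b(t))$. By induction, every $u(t)$ lies in $\mathcal K$. Every $b(t)$ is valid.

*Seeding.* In slot $\ell+2$, they feed $u(\ell)$ to the seed box and obtain certificates $a^J(\ell)$. Let $\omega$ be the value drawn in this slot. If $\omega\in J$, then $a^J(\ell)$ passes every test. Otherwise it fails every test.

*Splitting.* For $t=\ell,\dots,1$, in slot $2\ell+3-t$, they feed
$$(u(t-1),K(t),u(t)),\quad b(t),\quad a^J(t)$$
to split box $J$, for each $J$. They obtain a certificate $a^J(t-1)$ for $u(t-1)$ and a "$J$-certificate" for each key in $K(t)$. By (b) and induction, all $J$-certificates are valid if $\omega\in J$, and none is valid otherwise.

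*Delivery.* From slot $\ell+4$ on, they submit one key per slot to the port, in the order $K(\ell),\dots,K(1)$, and the destination listens to $D$. Each certificate is available before it is needed. The last slot used is $(m+1)\ell+3$.

A key that pads position $r\in\{0,\dots,s-1\}$ of a codeword is submitted with its $J_r$-certificate, where
$$J_r=\{(r+i)\bmod s:\ 0\le i<w\}\subseteq\{0,\dots,s-1\}\subseteq\mathbb Z_k.$$

*Decoding.* With probability $s/k$, we have $\omega\in\{0,\dots,s-1\}$. Then exactly $w$ positions $r$ satisfy $\omega\in J_r$. In every codeword, the keys at these positions are delivered, and the other positions give 0.

The destination identifies the delivered positions as those that give a nonzero output at least once. This fails with probability at most $s|\mathcal K|^{-m\ell/s}=o(1)$. It then removes the pads from $w$ symbols of each codeword and decodes. Every message is decoded with probability at least $s/k-o(1)$, which proves (5).

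### The cut-set bound (6)

Fix an input distribution, and let $\lambda$ be the probability that the destination selects $x+K$. The cut isolating the source has value at most $\lambda mL$. The cut isolating the destination has value at most $(1-\lambda)L$, because $x+K$ is independent of the inputs and $D\in\mathcal K$. Hence
$$B\le\max_\lambda\min\{\lambda mL,(1-\lambda)L\}=\frac{mL}{m+1}.$$
The reverse inequality follows from (2) and (5) with $s=w$.

### The capacity bound (7)

Fix any length-$n$ code, with message $W$. From now on $K$, $\xi$ and $D$ denote whole sequences over the $n$ slots, and $K_i$ denotes all key shares of relay $i$. The value $D(t)$ is defined in every slot, whichever output the destination selects.

**Step 1: reduce to information about the keys.** Let $V$ be the sequence of all padded source inputs. The destination's observations are a function of $(V,D)$. The sequence $V$ is independent of $W$. Neither the source nor the destination affects the relays, so $(W,V)-K-D$ is a Markov chain. Therefore
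$$I(W;V,D)=I(W;D|V)\le I(K;D).\tag{8}$$

**Step 2: omit one relay.** Let $T_j(t)$ be the result of test $j$ at the port in slot $t$. Define
$$D^{(j)}(t)=\begin{cases}\xi_{-j}(t)&\text{if }T_j(t)=1,\\ *&\text{otherwise.}\end{cases}$$
This is a function of the inputs of the relays other than $j$.

An element of $\mathcal K$ is determined by any $k-1$ of its coordinates. So $K_{-j}$ determines $K$. For the same reason, $D$ is determined by $D^{(j)}$ and the $n$ bits recording which submitted certificates are valid. Thus
$$I(K;D)\le I(K_{-j};D^{(j)})+n\ln2.\tag{9}$$

**Step 3: change the law of the keys.** Consider a second experiment with the same relay functions and boxes, in which the keys are uniform on $\mathbb F^k$ instead of $\mathcal K$. Tildes refer to this experiment. In it, $K_0,\dots,K_{k-1}$ are independent.

The law of $K_{-j}$ is the same in both experiments. By Lemma 4, so is the law of $(K_{-j},D^{(j)})$. Hence
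$$I(K_{-j};D^{(j)})=\tilde I(K_{-j};D^{(j)})\le\tilde I(K;D^{(j)}).\tag{10}$$

**Step 4: submissions in $\mathcal K$ now carry little information.** Put $F(t)=\mathbf1\{\xi(t)\in\mathcal K\}$. Let $S(t)=\xi(t)$ if $F(t)=1$, and $S(t)=*$ otherwise.

For each $i$, the sequence $S$ is a function of $(\xi_{-i},F)$. Lemma 4 gives $\tilde I(K_i;\xi_{-i}|K_{-i})=0$. Therefore
$$\tilde I(K_i;S|K_{-i})\le\tilde H(F)\le n\ln2.$$
Since the $K_i$ are independent,
$$\tilde I(K;S)=\sum_i\tilde I(K_i;S|K_0,\dots,K_{i-1})\le\sum_i\tilde I(K_i;S|K_{-i})\le kn\ln2.\tag{11}$$

**Step 5: the other submissions pass few tests.** The pair $(S(t),T_j(t))$ determines $D^{(j)}(t)$ unless $F(t)=0$ and $T_j(t)=1$. In that case $D^{(j)}(t)$ takes at most $e^L$ values. So
$$\tilde H(D^{(j)}|S)\le n\ln2+L\sum_t\tilde P\big(F(t)=0,\ T_j(t)=1\big).$$
By (a), at most $w$ tests pass when $F(t)=0$. Averaging over $j$ gives
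$$\frac1k\sum_j\tilde H(D^{(j)}|S)\le n\ln2+\frac wk\,nL.\tag{12}$$

Finally, $\tilde I(K;D^{(j)})\le\tilde I(K;S)+\tilde H(D^{(j)}|S)$. Combining (8)–(12) and averaging over $j$,
$$I(W;V,D)\le n\Big(\frac wkL+(k+2)\ln2\Big).$$
Fano's inequality gives (7). ∎

## 5. Proofs of Theorems 1 and 2

**Proof of Theorem 1.** Choose $2\le w<k$ with $1/w\le\eta/2$ and $|w/k-\rho|\le\eta/2$. By (5) with $s=k$, together with (6) and (7), we can take $m$ and $|\mathbb F|$ so large that
$$\frac wkB\le C_0\le\Big(1+\frac\eta2\Big)\frac wkB.$$
Then $|C_0/B-\rho|\le\eta$.

If $1-\varepsilon\le w/k$, then (2) and (5) with $s=w$ give $C_\varepsilon=B$. This covers all $\varepsilon\ge1-\rho+\eta$.

Otherwise take $s=\lceil(1-\varepsilon)k\rceil$. Then $w\le s\le k$, $1-s/k\le\varepsilon$, and $s\le(1-\varepsilon)k(1+1/w)$. Hence
$$C_\varepsilon\ge\frac wsB\ge\frac{C_0}{(1-\varepsilon)(1+\eta/2)^2}\ge(1-\eta)\frac{C_0}{1-\varepsilon}.\qquad∎$$

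**Proof of Theorem 2.** Take $k=3$, $w=2$, $m=9$ and $|\mathbb F|=2^{45}$, so that $L=90$ bits. Proposition 6 and (2) give $C_0\le65$ bits and $C_{1/3}=B=81$ bits.

For part 1, run the scheme of Section 4 with uncoded source symbols. The value $\omega$ lies in $\{0,1\}$ or in $\{1,2\}$. The helper evaluates the tests on the seed output and uses one bit to name one of these two sets $J$ whose certificate is valid. The relays submit every key with its $J$-certificate, and all keys are delivered.

In the formal model of [2], the helper's bits are spread evenly over the block. With ten bits in total, the first is sent at time $\lceil n/10\rceil$. Taking $\ell=n/10-O(1)$ fits our scheme into that schedule, so extremely weak edge removal fails.

For part 2, give the relays one more output. With probability $\theta$ in each slot, they all see the whole input $u$ of the seed box. Otherwise they see an erasure. For $\theta=0$ nothing changes.

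For $\theta>0$, the relays repeat $u(\ell)$ for $\lceil\sqrt n\rceil$ slots, and all of them learn it with probability tending to one. They then use an agreed valid certificate for $u(\ell)$, which exists by (b). Splitting and delivery supply every key, so all rates below 81 bits are achievable. ∎

## 6. Proof of Theorem 3

**Lemma 7.** For distributions $a,b$ on at most $M$ points,
$$|H(a)-H(b)|\le2\ln(M+e)\sqrt{D(a\|b)}.$$

*Proof.* The function $h(x)=-\sum_ix_i^2\ln x_i^2$ is continuously differentiable on the unit ball. With $p_i=x_i^2$, and summing over $p_i>0$,
$$\|\nabla h\|^2=4\sum_ip_i(1+\ln p_i)^2\le4\sum_ip_i\ln^2(e+1/p_i)\le4\ln^2(e+M).$$
The last step is Jensen's inequality for the increasing concave function $t\mapsto\ln^2(e+t)$, with any missing mass placed at $t=0$. Now use $H(a)=h(\sqrt a)$ and
$$D(a\|b)\ge-2\ln\sum_i\sqrt{a_ib_i}\ge\|\sqrt a-\sqrt b\|^2.\qquad∎$$

### Change of measure

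Fix a code with $P_c=e^{-n\delta}>0$, and fix an auxiliary receiver. Let $P$ be the law of $(W,Y^n,Z^n)$, and let $Q$ be $P$ conditioned on correct decoding. Then $D(Q\|P)=n\delta$. All entropies below are under $Q$.

Let $t^*$ be an independent uniform time index. Define
$$G=(t^*,W,Y^{t^*-1},Z^{t^*-1}),\qquad U=(t^*,Z^{t^*-1}).$$
Let $X$ be the input and $(Y',Z')$ the output at time $t^*$. Both $X$ and $U$ are functions of $G$. The law of $X$ does not depend on the auxiliary receiver. Let $(Y,Z)$ be a fresh output of $\tilde q(\cdot|X)$.

The chain rule for divergence gives
$$D(Q_W\|P_W)\le n\delta,\qquad \mathbb E\,D\big(Q_{Y'Z'|G}\,\|\,\tilde q(\cdot|X)\big)\le\delta.\tag{13}$$
By the first inequality, any collection of messages has entropy within $n\delta$ of its maximum, even conditionally on the other messages.

Put $\kappa=2\ln(|\mathcal Y||\mathcal Z|+e)\sqrt\delta$. Let $\Gamma$ be any function of $G$, and $\phi$ any function of the outputs. By convexity and data processing, the conditional divergence of $\phi(Y',Z')$ from $\phi(Y,Z)$ given $\Gamma$ is at most $\delta$. Lemma 7 and Jensen's inequality then give
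$$\big|H(\phi(Y',Z')|\Gamma)-H(\phi(Y,Z)|\Gamma)\big|\le\kappa.\tag{14}$$

### Rate constraints

Let $W_A$ denote the messages originating in $A$, with alphabet $\mathcal W_A$. Under $Q$, the messages from $T$ to $T^c$ are functions of $(W_{T^c},Y_{T^c}^n)$. Hence
$$\begin{aligned}R(T)-\delta&\le\tfrac1nI(W;Y^n_{T^c},Z^n|W_{T^c})\\&\le H(Y'_{T^c},Z'|X_{T^c},U)-H(Y'_{T^c},Z'|G)\\&\le I(X_T;Y_{T^c},Z|X_{T^c},U)+2\kappa.\end{aligned}$$
The second line uses the chain rule and the fact that the inputs of $T^c$ at time $t$ are functions of $(W_{T^c},Y_{T^c}^{t-1})$. The third uses (14). So (3) holds up to an error $\delta+2\kappa$.

Take $Z$ constant and use the Markov chain $U-X-Y$. This gives, for all $T$,
$$R(T)\le I(X_T;Y_{T^c}|X_{T^c})+\delta+4\Lambda\sqrt\delta.\tag{15}$$
Thus $\Delta\le\delta+4\Lambda\sqrt\delta$, and so
$$\sqrt\delta\ge\sqrt{4\Lambda^2+\Delta}-2\Lambda\ge\frac{\Delta}{2\sqrt{4\Lambda^2+\Delta}}.$$
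This proves part 2.

### Dependence balance

Put $O_A=(W_A,Y_A^n)$. The chain rule gives
$$H(O_A|Z^n)=H(W_A)+\sum_tH(Y_{A,t},Z_t|W_A,Y_A^{t-1},Z^{t-1})-nH(Z'|U).$$
Consequently,
$$H(O_A|Z^n)\le\ln|\mathcal W_A|+nH(Y_A',Z'|X_A,U)-nH(Z'|U),$$
$$H(O_S|Z^n)\ge\ln|\mathcal W_S|-n\delta+nH(Y_S',Z'|G)-nH(Z'|U).$$

The fractional form of Shearer's inequality [12] states that $H(O_S|Z^n)\le\sum_A\alpha_AH(O_A|Z^n)$. Also $\sum_A\alpha_A\ln|\mathcal W_A|=\ln|\mathcal W_S|$. Therefore
$$H(Y'_S,Z'|G)+(|\alpha|-1)H(Z'|U)\le\sum_A\alpha_AH(Y_A',Z'|X_A,U)+\delta.$$
By (14), constraint (4) holds up to an error $\delta+2N\kappa$.

### Passing to the limit

Suppose there are codes of rate $R$, of any lengths, with $\delta\to0$. Pass to a subsequence along which $p_X$ converges. By (15), the limit satisfies (1).

Now fix an auxiliary receiver. Constraints (3) and (4) depend on $p_{UX}$ only through the vector
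$$\big(p_X,\ (H(Y_A,Z|X_A,U))_{A\subseteq\{1,\dots,N\}}\big),$$
and they are linear in it. This vector ranges over the convex hull of a continuous image of the probability simplex on $\mathcal X$, which is compact. A further subsequence therefore gives a finite $U$ that satisfies (3) and (4) exactly, with the same limiting $p_X$. Hence $R\in\mathcal R_{\rm db}$.

So for $R\notin\mathcal R_{\rm db}$, the infimum of $\delta$ over all codes is positive. The same compactness argument shows that $\mathcal R_{\rm db}$ is closed, which gives $\mathcal C_\varepsilon\subseteq\mathcal R_{\rm db}$.

### Strictness, and a strong converse outside the scope of [1]

Consider a two-sender multiple-access channel with output $Y$ and perfect feedback, in which $X_1$ is a function of $(X_2,Y)$. Take $Z=(Y,X_1)$, $S=\{1,2\}$, and weight one on each singleton. Then (4) reduces to $I(X_1;X_2|U)=0$, while (3) and (1) give
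$$R_1\le I(X_1;Y|X_2,U),\quad R_2\le I(X_2;Y|X_1,U),\quad R_1+R_2\le I(X_1,X_2;Y).$$
This is the Cover–Leung region, which is achievable [13]; its weak converse for this class is due to Willems [14]. Theorem 3 therefore gives the exponential strong converse for all these channels.

For the binary adder $Y=X_1+X_2$, the largest symmetric rate in this region is approximately $0.7911$ bits [14]. The cut-set region contains the symmetric rate $\frac12\log_23\approx0.7925$ bits, by taking $p(00)=p(11)=\frac13$ and $p(01)=p(10)=\frac16$. So $\mathcal R_{\rm db}\ne\mathcal R_{\rm cut}$ for this network. ∎

**Sharpness of part 2.** For fixed $P_c$ and large $n$, part 2 limits the excess over the cut-set bound to $O\big(\Lambda\sqrt{\ln(1/P_c)/n}\big)$. Consider the $M$-ary erasure channel with erasure probability $\frac12$. Strassen's expansion [15] gives an optimal excess of
$$\frac{\ln M}{2\sqrt n}\,\Phi^{-1}(1-P_c)+O\Big(\frac{\ln n}n\Big),$$
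where $\Phi$ is the standard normal distribution function. For $P_c\le\frac14$, the two agree up to an absolute constant factor.

## 7. Scope

The counterexamples use channel noise and very large finite alphabets. They do not decide the strong converse for the three-node relay channel or the two-user interference channel. They also do not decide edge removal for networks of noiseless links.

## References

1. S. L. Fong and V. Y. F. Tan, *Strong converse theorems for multimessage networks with tight cut-set bound*, arXiv:1606.04678.
2. O. Kosut and J. Kliewer, *Strong converses are just edge removal properties*, IEEE Trans. Inf. Theory, 2019; arXiv:1706.08172.
3. P. Noorzad, M. Langberg and M. Effros, *Negligible cooperation: contrasting the maximal- and average-error cases*, arXiv:1911.10449.
4. H. Tyagi and S. Watanabe, *Strong converse using change of measure arguments*, arXiv:1805.04625.
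5. H.-C. Cheng and M. Tomamichel, *No information transmission through quantum channels above capacity*, arXiv:2609.08998; S. Beigi and M. Tomamichel, *Strong converses for quantum channel capacities from blowing-up lemmata*, arXiv:2609.11771.
6. A. P. Hekstra and F. M. J. Willems, *Dependence balance bounds for single-output two-way channels*, IEEE Trans. Inf. Theory, 1989.
7. A. Gohari and G. Kramer, *Dependence balance and capacity bounds for multiterminal communication and key agreement*, preprint.
8. J. Holmgren and L. Yang, *The parallel repetition of non-signaling games: counterexamples and dichotomy*, STOC 2019.
9. F. Leditzky, M. A. Alhejji, J. Levin and G. Smith, *Playing games with multiple access channels*, Nature Communications, 2020.
10. I. Hodkinson and M. Otto, *Finite conformal hypergraph covers and Gaifman cliques in finite structures*, Bull. Symbolic Logic, 2003.
11. W. Gu and M. Effros, *A strong converse for a collection of network source coding problems*, ISIT 2009.
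12. M. Madiman and P. Tetali, *Information inequalities for joint distributions, with interpretations and applications*, IEEE Trans. Inf. Theory, 2010.
13. T. M. Cover and C. S. K. Leung, *An achievable rate region for the multiple-access channel with feedback*, IEEE Trans. Inf. Theory, 1981.
14. F. M. J. Willems, *The feedback capacity region of a class of discrete memoryless multiple access channels*, IEEE Trans. Inf. Theory, 1982; *On multiple access channels with feedback*, ibid., 1984.
15. V. Strassen, *Asymptotische Abschätzungen in Shannons Informationstheorie*, Trans. Third Prague Conf. Information Theory, 1962.
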